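\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short Proof of the Diversity-Multiplexing Tradeoff of Infinite Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yona and Feder bounded the diversity order of an infinite constellation (IC) in the MIMO Rayleigh channel in terms of its dimension. They also showed that lattices of suitable dimension attain the optimal diversity-multiplexing tradeoff under regular lattice decoding. We give short, elementary proofs of both results. The upper bound follows from the pigeonhole principle. Achievability follows from a cofactor expansion and a count of integer points in a ball. The argument also shows that the lattice can be almost any unitary rotation of the Gaussian integer lattice, fixed up to scale, and that the upper bound is attained for every rational number of dimensions per channel use.
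\end{abstract}

\section{Introduction}

The antennas of a wireless link can be used to raise its rate or to make it more reliable. Zheng and Tse \cite{ZT} determined the best compromise for the quasi-static Rayleigh channel with $M$ transmit and $N$ receive antennas. Their optimal diversity-multiplexing tradeoff (DMT) is the polygonal line through the points $(l,(M-l)(N-l))$, $l=0,\dots,\min(M,N)$.

El Gamal, Caire and Damen \cite{ECD} attained this curve with lattice codes, and Jald\'en and Elia \cite{JE} did so with low complexity decoders. These receivers use the power constraint. A \emph{regular} (or naive) lattice decoder ignores it and searches the whole lattice. Taherzadeh and Khandani \cite{TK} proved that a fixed lattice of full dimension then falls short of the optimal DMT in general.

Yona and Feder \cite{YF} showed that lowering the dimension removes this loss. They work with infinite constellations (ICs), in the setting of Poltyrev \cite{P}, and their main result has two halves. The first is an upper bound on the diversity order of any IC with $K$ dimensions per channel use \cite[Theorem 2]{YF}. The second says that, for suitable $K$, ICs and even lattices meet this bound and attain a segment of the optimal DMT \cite[Theorems 4 and 5]{YF}. Their later work on multiple access \cite{YF2} builds on both halves, and we know of no other proof of them. The first half rests on a sphere packing bound for regularized and expurgated ICs, the joint density of the singular values, and a linear program. The second rests on Poltyrev's random coding bound, a column by column analysis of the effective channel, and the Minkowski--Hlawka--Siegel theorem.

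This paper proves both halves in full, for all $M$ and $N$ and with the same block lengths, using none of these tools. For the upper bound we tile the signal space by boxes that a weak channel shrinks to the size of the noise, and pair up the points in each box. For achievability we assign one channel use to each long diagonal of the channel matrix. The relevant determinant is then a product of minors, whose negative moments can be integrated one entry at a time. A random rotation of the Gaussian integer lattice completes the proof.

Several ingredients have earlier sources. The transmission scheme is that of \cite{YF}, with the channel uses reordered. The box principle was applied in \cite[Lemma 1]{TK} to lattices with $K=M\le N$; we adapt it to arbitrary ICs of any dimension. The same product of minors was used by Miller, Singh and Varbaro \cite{MSV} in commutative algebra, where the key fact is that its leading monomial is squarefree. Our Lemma~\ref{lem:det} is an analytic counterpart of that fact. Union bounds over integer vectors under a random unitary precoder appear in the work of Domanovitz and Erez \cite{DE} on integer forcing. No result of these papers is assumed below.

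Section~\ref{sec:def} fixes the notation. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} proves achievability. Section~\ref{sec:disc} compares the argument with that of \cite{YF} and extends achievability to every rational $K$.

\section{Basic Definitions}\label{sec:def}

Let $L=\min(M,N)$. Over $T$ channel uses the receiver observes
\[
Y=HX+\rho^{-1/2}Z,\qquad X\in\C^{M\times T}.
\]
The $N\times M$ matrix $H=(h_{ij})$ has i.i.d.\ $CN(0,1)$ entries and is known only to the receiver. The noise $Z$ is independent of $H$ and has i.i.d.\ $CN(0,\nu)$ entries, where $\nu>0$ is fixed ($\nu=1/(\pi e)$ in \cite{YF}). All norms are Euclidean (Frobenius, for matrices).

Let $0<K\le L$ and $n=KT$. An IC with \emph{$K$ dimensions per channel use} is a countable subset $S$ of a subspace $V\subset\C^{M\times T}$ of real dimension $2n$. In particular, $V$ may be any complex subspace of dimension $n$. Let $\cube(a)\subset V$ be a cube of edge $a$ centered at the origin, with a fixed orientation. Write $P_e(X\mid H)$ for the probability that the decoder errs when $X$ is sent over $H$. As in \cite{YF}, the density and the average error probability are
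\[
\gamma=\limsup_{a\to\infty}\frac{|S\cap\cube(a)|}{a^{2n}},\qquad
\overline{P_e}(H,\rho)=\limsup_{a\to\infty}\frac{\sum_{X\in S\cap\cube(a)}P_e(X\mid H)}{|S\cap\cube(a)|},
\]
and $\overline{P_e}(\rho)=\E_H\overline{P_e}(H,\rho)$. A sequence of ICs, indexed by $\rho$, has \emph{multiplexing gain} $r\in[0,K]$ if $\gamma=\rho^{rT}$. Both $S$ and $V$ may vary with $\rho$. The \emph{diversity order} is $d(r)=-\lim_{\rho\to\infty}\log_\rho\overline{P_e}(\rho)$. When $S$ is a lattice, the \emph{regular lattice decoder} returns a point $X'\in S$ that minimizes $\nrm{Y-HX'}$.

For $l=0,\dots,L-1$ put
\[
T_l=M+N-1-2l,\qquad n_l=MN-l(l+1),\qquad K_l=n_l/T_l .
\]
Expanding both sides gives
\begin{equation}\label{eq:id}
T_l(K_l-j)=n_l-jT_l=(M-j)(N-j)\qquad\text{for } j=l \text{ and } j=l+1 .
\end{equation}
Hence $K_0<\dots<K_{L-1}=L$, and $K_l\ge l+1$ with equality only for $l=L-1$. It also follows that on $l\le r\le l+1$ the optimal DMT of \cite{ZT} is the line
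\begin{equation}\label{eq:line}
n_l-rT_l=(M-l)(N-l)-(r-l)(M+N-2l-1).
\end{equation}

\section{Upper Bound on the Diversity Order}\label{sec:upper}

Fix an integer $l$ with $0\le l<K$. Call $H$ \emph{$\delta$-weak} if $\nrm{H}\le2$ and there is a subspace $F\subset\C^M$ of complex dimension $M-l$ on which $\nrm{Hx}\le\delta\nrm{x}$. We first show that weak channels are not too rare, and then that every IC fails on them.

\begin{lem}\label{lem:weak}
There is $c_0=c_0(M,N,l)>0$ such that $\Pr(H\text{ is $\delta$-weak})\ge c_0\,\delta^{2(M-l)(N-l)}$ for all $0<\delta\le1$.
\end{lem}
\begin{proof}
Condition on the first $l$ rows of $H$, and choose a unitary matrix $R$, depending only on them, whose last $M-l$ columns they annihilate. Then
\[
HR=\begin{pmatrix}G_0&0\\G_1&G_2\end{pmatrix},
\]
where $G_2$ is $(N-l)\times(M-l)$, and $G_0$, $G_1$ are empty if $l=0$. By unitary invariance, $G_1$ and $G_2$ have i.i.d.\ $CN(0,1)$ entries and are independent of the first $l$ rows. So the events $\nrm{G_0}\le1$, $\nrm{G_1}\le1$ and $\nrm{G_2}\le\delta$ are independent. Together they make $H$ $\delta$-weak, with $F$ spanned by the last $M-l$ columns of $R$. The first two have fixed positive probabilities. The third has probability at least a constant times $\delta^{2(M-l)(N-l)}$, because the Gaussian density is bounded below on the unit ball.
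\end{proof}

\begin{theorem}\label{th:upper}
Let $l$ be an integer with $0\le l<K$, and let $0\le r\le K$ and $\rho\ge1$. Every IC with $K$ dimensions per channel use and density $\gamma=\rho^{rT}$ satisfies, under any decoder,
\[
\overline{P_e}(\rho)\ge c\,\rho^{-(M-l)(N-l)\frac{K-r}{K-l}},
\]
where $c>0$ depends only on $M,N,T,K,l$ and $\nu$.
\end{theorem}
\begin{proof}
Define $\delta\in(0,1]$ by $\delta^2=\rho^{-(K-r)/(K-l)}$. By Lemma~\ref{lem:weak}, it suffices to bound $\overline{P_e}(H,\rho)$ below by a positive constant for every $\delta$-weak $H$. Fix such an $H$.

Requiring all $T$ columns of a matrix to lie in $F$ imposes $2lT$ real linear conditions. So $V$ has a real orthonormal basis $v_1,\dots,v_{2n}$ with $\nrm{Hv_k}\le\delta$ for $k\le2(n-lT)$, and $\nrm{Hv_k}\le2$ for all $k$. Tile $V$ by translates of a half-open box with edges along this basis. Give the first $2(n-lT)$ edges length $2\rho^{-1/2}/\delta$, and the others length $2\rho^{-1/2}$. Each box has volume
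\[
4^n\rho^{-n}\delta^{-2(n-lT)}=4^n\rho^{-rT}\ge2/\gamma .
\]

If $X\ne X'$ are points of $S$ in the same box, the triangle inequality gives $\nrm{H(X-X')}\le8n\rho^{-1/2}$. Even the best test between two Gaussian hypotheses this close errs with constant probability. Explicitly, with $Q$ the standard Gaussian tail function,
\begin{equation}\label{eq:pair}
P_e(X\mid H)+P_e(X'\mid H)\ge2q,\qquad q=Q\big(8n/\sqrt{2\nu}\big).
\end{equation}

Let $D$ be the diameter of a box. The boxes that meet $\cube(a)$ lie in $\cube(a+2D)$, so there are at most $(a+2D)^{2n}\gamma/2$ of them. Within each box, split the points of $S\cap\cube(a)$ into pairs, leaving at most one point over. By \eqref{eq:pair}, the average of $P_e(X\mid H)$ over $S\cap\cube(a)$ is at least
\[
q\left(1-\frac{(a+2D)^{2n}\gamma}{2\,|S\cap\cube(a)|}\right).
\]
Let $a\to\infty$ along a sequence on which $|S\cap\cube(a)|/a^{2n}\to\gamma$. This gives $\overline{P_e}(H,\rho)\ge q/2$.
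\end{proof}

The next corollary is Theorem 2 of \cite{YF}. We set $K_{-1}=0$.

\begin{cor}\label{cor:upper}
Let $K_{l-1}<K\le K_l$, where $0\le l\le L-1$. For any $T$, every sequence of ICs with $K$ dimensions per channel use satisfies
\[
d(r)\le d_K^*(r):=(M-l)(N-l)\frac{K-r}{K-l},\qquad0\le r\le K .
\]
\end{cor}
\begin{proof}
Since $K>K_{l-1}\ge l$, Theorem~\ref{th:upper} applies.
\end{proof}

\begin{cor}\label{cor:zt}
For $l\le r\le l+1$, no sequence of ICs, of any dimension $K$, has diversity order above $n_l-rT_l$.
\end{cor}
\begin{proof}
If $r=K$, Theorem~\ref{th:upper} gives $d(r)\le0$, so assume $r<K$. Apply the theorem with index $j=l$ if $K\le K_l$, and with index $j=l+1$ if $K>K_l$. In both cases $K$ and $K_l$ exceed $j$, and $\frac{K-r}{K-j}=1-\frac{r-j}{K-j}$ does not decrease when $K$ is replaced by $K_l$. By \eqref{eq:id}, the resulting bound is $T_l(K_l-r)$.
\end{proof}

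\section{Attaining the Upper Bound}\label{sec:lower}

We describe the scheme, bound the determinant of its effective channel, and pass from the determinant to the minimum distance of the received lattice. Both estimates use the following fact. If a random variable $\xi\ge0$ satisfies $\Pr(\xi\le t)\le bt$ for all $t>0$, then for $0<s<1$,
\begin{equation}\label{eq:moment}
\E\,\xi^{-s}\le\int_0^\infty\min\big(1,by^{-1/s}\big)\,dy=\frac{b^s}{1-s}.
\end{equation}

\subsection{The Transmission Scheme}

A \emph{diagonal} of $H$ is the set of all positions $(i,j)$ with a given value of $j-i$. There are $M+N-1$ diagonals: two of each length $1,\dots,L-1$, and the rest of length $L$. Fix $l\in\{0,\dots,L-1\}$ and discard the diagonals of length at most $l$. This leaves $T_l$ diagonals, containing $n_l$ positions in total.

Give one channel use to each remaining diagonal $\tau$. In that channel use, transmit only on the antennas whose columns in $H$ meet $\tau$. The matrices $X$ of this form make up a subspace $V_l\subset\C^{M\times T_l}$. We identify $V_l$ with $\C^{n_l}$ by listing the active entries of $X$, column by column, in a vector $x$.

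\subsection{The Effective Channel}

Let $H_\tau$ be the square submatrix of $H$ whose main diagonal is $\tau$. Let $B_l$ be the $n_l\times n_l$ block diagonal matrix with blocks $H_\tau$. The entries of $B_lx$ are some of the entries of $HX$: in channel use $\tau$, keep only the rows that meet $\tau$. Therefore
\begin{equation}\label{eq:HB}
\nrm{HX}\ge\nrm{B_lx}\qquad\text{for all }X\in V_l .
\end{equation}

\emph{Example}: for $M=N=2$ and $l=0$,
\[
X=\begin{pmatrix}x_1&x_2&0\\0&x_3&x_4\end{pmatrix},\qquad
\det B_0=h_{21}\,(h_{11}h_{22}-h_{12}h_{21})\,h_{12}.
\]
Here $h_{22}$ occurs in only one factor. Integrating it out replaces that factor by $h_{11}$, and three independent entries remain. The general case works the same way.

\begin{lem}\label{lem:det}
Let $A_1,\dots,A_m$ be square submatrices of $H$ whose main diagonals are pairwise disjoint and contain $n$ positions in total. Then for $0<s<1$,
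\[
\E\prod_{k=1}^m|\det A_k|^{-2s}\le(1-s)^{-n}.
\]
In particular, $\E|\det B_l|^{-2s}\le(1-s)^{-n_l}$.
\end{lem}
\begin{proof}
We use induction on $n$. Empty matrices have determinant $1$, so the case $n=0$ is trivial.

Among the bottom right corners of the nonempty $A_k$, choose a position $(i,j)$ with $i+j$ maximal, say the corner of $A_1$. No other $A_k$ contains $(i,j)$. Indeed, its corner $(i',j')$ would satisfy $i'\ge i$ and $j'\ge j$, so it would equal $(i,j)$, contrary to disjointness.

Let $A_1'$ be $A_1$ without its last row and column. Then $\det A_1=h_{ij}\det A_1'+w$, where neither $\det A_1'$ nor $w$ involves $h_{ij}$, and $\det A_1'\ne0$ almost surely. Condition on all entries other than $h_{ij}$. The density of $h_{ij}$ is at most $1/\pi$, so the conditional probability that $|\det A_1|^2\le t$ is at most $t/|\det A_1'|^2$. By \eqref{eq:moment},
\[
\E_{h_{ij}}|\det A_1|^{-2s}\le(1-s)^{-1}|\det A_1'|^{-2s}.
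\]
Now apply the induction hypothesis to $A_1',A_2,\dots,A_m$.
\end{proof}

\subsection{The Minimum Distance of a Rotated Lattice}

For an $n\times n$ complex matrix $A$, let $\mu(A)$ be the infimum of $\nrm{Az}$ over nonzero $z\in\Zi^n$.

\begin{lem}\label{lem:rot}
Let $B$ be a fixed invertible $n\times n$ matrix, and let $U$ be a Haar distributed unitary matrix. Then for $0<s<1$,
\[
\E_U\,\mu(BU)^{-2ns}\le\frac{9^{ns}}{1-s}\,|\det B|^{-2s}.
\]
\end{lem}
\begin{proof}
Let $u$ be uniform on the unit sphere of $\C^n$. For each $z$, the vector $Uz$ is distributed as $\nrm{z}u$. The number of nonzero $z\in\Zi^n$ with $\nrm{z}\le y$ is at most $(3y)^{2n}$, since it is zero for $y<1$ and at most $(2y+1)^{2n}$ otherwise. The union bound therefore gives
\[
\Pr\big(\mu(BU)\le t\big)\le\sum_{z\ne0}\Pr\big(\nrm{z}\,\nrm{Bu}\le t\big)
=\E\,\#\Big\{z\ne0:\nrm{z}\le\frac{t}{\nrm{Bu}}\Big\}\le(3t)^{2n}\,\E\nrm{Bu}^{-2n}.
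\]
In polar coordinates, $\E\nrm{Bu}^{-2n}$ is the volume of $\{x:\nrm{Bx}\le1\}$ divided by the volume of the unit ball. Hence it equals $|\det B|^{-2}$. Apply \eqref{eq:moment} with $\xi=\mu(BU)^{2n}$ and $b=9^n|\det B|^{-2}$.
\end{proof}

\subsection{Reaching the Optimal DMT}

\begin{theorem}\label{th:lower}
Let $0\le l\le L-1$. For almost every $n_l\times n_l$ unitary matrix $U$, the following holds for all $0\le r\le K_l$. The lattices
\[
\Lambda_\rho=\rho^{-r/(2K_l)}\,U\,\Zi^{n_l}\subset V_l
\]
occupy $T_l$ channel uses, have density $\rho^{rT_l}$, and under regular lattice decoding have diversity order
\[
d(r)=n_l-rT_l=(M-l)(N-l)-(r-l)(M+N-2l-1).
\]
\end{theorem}
\begin{proof}
Drop the subscript $l$. The density of $\Lambda_\rho$ is $(\rho^{r/(2K)})^{2n}=\rho^{rT}$. The matrix $B$ is almost surely invertible, and Lemmas~\ref{lem:det} and~\ref{lem:rot} give
\[
\E_U\E_H\,\mu(BU)^{-2ns}\le9^{ns}(1-s)^{-n-1}<\infty .
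\]
So for almost every $U$, the moment $\E_H\,\mu(BU)^{-2ns}$ is finite for every rational $s\in(0,1)$. Fix such a $U$.

Suppose that $X$ is sent and the decoder returns $X'\ne X$. Then $\nrm{Y-HX'}\le\nrm{Y-HX}=\rho^{-1/2}\nrm{Z}$. By \eqref{eq:HB} and the triangle inequality,
\[
\rho^{-r/(2K)}\mu(BU)\le\nrm{H(X-X')}\le2\rho^{-1/2}\nrm{Z}.
\]
The inequality between the two outer terms does not involve $X$. Raising it to the power $2ns$ and applying Markov's inequality, we obtain
\[
\overline{P_e}(\rho)\le\E\big(2\nrm{Z}\big)^{2ns}\cdot\E_H\,\mu(BU)^{-2ns}\cdot\rho^{-s(n-rT)}.
\]
The first two factors are finite and independent of $\rho$. Letting $s\uparrow1$ shows that $\liminf_{\rho\to\infty}\big(-\log_\rho\overline{P_e}(\rho)\big)\ge n-rT$. Theorem~\ref{th:upper} and \eqref{eq:id} bound the $\limsup$ by the same number.
\end{proof}

Each $\Lambda_\rho$ is an IC of complex dimension $K_lT_l$ and a lattice of real dimension $2K_lT_l$. Thus Theorem~\ref{th:lower} contains Theorems 4 and 5 of \cite{YF}. Together with \eqref{eq:line} and Corollary~\ref{cor:zt}, it gives the following.

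\begin{cor}
The best DMT of ICs equals the optimal DMT of finite constellations. It is attained under regular lattice decoding by the scalings of $L$ fixed lattices, one for each segment.
\end{cor}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the Original Proof}

The proof in \cite{YF} determines the most likely way for the channel to fail, by optimizing over its singular values. An upper bound on diversity needs only one way to fail, and Lemma~\ref{lem:weak} supplies it. The pairing argument then applies directly to an irregular IC. It needs no Voronoi cells, and no assumption that $H$ is injective on $V$. These two steps replace Theorem 1 and Appendices A and B of \cite{YF}.

For achievability, discarding receive antennas in \eqref{eq:HB} makes the effective channel square. Its determinant is then linear in a suitable corner entry, so Lemma~\ref{lem:det} needs no orthogonalization and no distinction between $M>N$ and $M\le N$. It replaces Appendices C, E and F of \cite{YF}. Lemma~\ref{lem:rot} and Markov's inequality replace the two random coding arguments of Appendices D and G.

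The conclusion is also somewhat stronger. The lattices of \cite{YF} are real lattices whose shape may change with $\rho$. Those of Theorem~\ref{th:lower} are rotated QAM lattices, and one rotation serves for all $\rho$ and $r$. Like the proof in \cite{YF}, ours does not produce an explicit lattice.

\subsection{Other Dimensions}

The bound $d_K^*$ is shown in \cite{YF} to be attained at $K=K_0,\dots,K_{L-1}$. The moment estimates above extend this to every possible value of $K$.

\begin{cor}\label{cor:all}
For every rational $K\in(0,L]$ there are a block length $T$ and a lattice with $K$ dimensions per channel use whose scalings attain $d_K^*(r)$, for all $0\le r\le K$, under regular lattice decoding.
\end{cor}
\begin{proof}
See the appendix.
\end{proof}

\section{Summary}

The DMT of infinite constellations follows from three short lemmas and a pigeonhole count. Channels close to rank $l$ force a constant error probability on every IC, which gives the upper bound. The product of the minors along the long diagonals of $H$ is rarely small, and so almost every rotated QAM lattice in the corresponding subspace meets that bound.

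\appendix[Proof of Corollary~\ref{cor:all}]

Let $K_{l-1}<K\le K_l$. We send $m$ of the schemes of Section~\ref{sec:lower} one after another, with total dimension $n$ and total length $T$, chosen so that
\begin{equation}\label{eq:mix}
n=KT,\qquad n-lT=m(M-l)(N-l).
\end{equation}
If $l\ge1$, choose integers $p\ge0$ and $p'\ge1$ with $K=(pn_{l-1}+p'n_l)/(pT_{l-1}+p'T_l)$. Use $p$ copies of $V_{l-1}$ and $p'$ copies of $V_l$, so that $m=p+p'$. Then \eqref{eq:mix} follows from \eqref{eq:id}. If $l=0$, choose $m\ge1$ so that $T=mMN/K$ is an integer. Use $m$ copies of $V_0$, followed by $T-mT_0\ge0$ idle channel uses.

In both cases \eqref{eq:HB} holds with a block diagonal matrix $B$ whose blocks $B^{(1)},\dots,B^{(m)}$ are copies of $B_{l-1}$ or $B_l$. H\"older's inequality and Lemma~\ref{lem:det} give, for $0<s<1$,
\[
\E|\det B|^{-2s/m}\le\prod_{k=1}^m\Big(\E|\det B^{(k)}|^{-2s}\Big)^{1/m}<\infty .
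\]
Repeat the proof of Theorem~\ref{th:lower} with $s/m$ in place of $s$. For almost every $n\times n$ unitary $U$, the lattices $\rho^{-r/(2K)}U\Zi^n$ then have diversity order at least $(n-rT)/m$. By \eqref{eq:mix} this equals $d_K^*(r)$, and Corollary~\ref{cor:upper} gives the reverse inequality. A similar mixing of products of minors is used in \cite{MSV}. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{ZT}
L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 5, pp. 1073--1096, 2003.

\bibitem{ECD}
H. El Gamal, G. Caire, and M. O. Damen, ``Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 6, pp. 968--985, 2004.

\bibitem{JE}
J. Jald\'en and P. Elia, ``DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models,'' arXiv:0905.4023, 2009.

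\bibitem{TK}
M. Taherzadeh and A. K. Khandani, ``On the limitations of the naive lattice decoding,'' arXiv:0709.0035, 2007.

\bibitem{YF}
Y. Yona and M. Feder, ``Fundamental limits of infinite constellations in MIMO fading channels,'' arXiv:1102.2935, 2011.

\bibitem{P}
G. Poltyrev, ``On coding without restrictions for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 2, pp. 409--417, 1994.

\bibitem{YF2}
Y. Yona and M. Feder, ``On the diversity-multiplexing tradeoff of unconstrained multiple-access channels,'' arXiv:1212.6074, 2012.

\bibitem{MSV}
L. E. Miller, A. K. Singh, and M. Varbaro, ``The $F$-pure threshold of a determinantal ideal,'' arXiv:1210.6729, 2012.

\bibitem{DE}
E. Domanovitz and U. Erez, ``Outage behavior of integer forcing with random unitary pre-processing,'' arXiv:1608.01588, 2016.

\end{thebibliography}

\end{document}
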